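\documentclass{article}
\usepackage[letterpaper, portrait, margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{tr.deg}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}

\title{Upper Bounds on Resolvent Degree in the Fano Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The resolvent degree $\RD(n)$ is the least $d$ such that a root of the general polynomial of degree $n$ can be built from algebraic functions of $d$ variables. We prove that $\RD(n)\leq n-7$ for all $n\geq 22$. Sutherland's threshold for this bound was $109$. Reichstein and Scavia recently lowered it to $27$, and asked whether $\RD(n)\leq n-m$ as soon as $n>\binom m2$. We answer their question affirmatively for $m\leq 7$. For every $m$, we prove the same bound for algebraic functions of degree $n$ in $n-m+1$ variables. For the general polynomial, the cases $m\geq 8$ remain open.
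\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

We begin with a problem that goes back to Tschirnhaus and Bring.

\begin{problem}\label{prob:classical}
Express a root of $z^n+a_1z^{n-1}+\cdots+a_n$ in terms of $a_1,\dotsc,a_n$, using algebraic functions of as few variables as possible.
\end{problem}

The least number of variables that suffices is the resolvent degree $\RD(n)$ (Definition \ref{def:RD}). Upper bounds are usually stated as thresholds: given $m$, one asks from which degree onward $\RD(n)\leq n-m$. For $m=4$ and $m=5$, the classical thresholds are $5$ and $9$.

The main theorem of Sutherland \cite[Theorem 1.3]{Sutherland} supplies a threshold $G(m)$ for each $m$, improving on those of Brauer \cite{Brauer} and Wolfson \cite{Wolfson}. Its first non-classical values are $G(6)=21$ and $G(7)=109$. Several values were later lowered by Heberle and Sutherland \cite{HS} and by G\'omez-Gonz\'ales \cite{GG}, who replaced $109$ with $74$. Reichstein and Scavia \cite[Theorem 1.2]{RS} then proved that
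\[
\RD(n)\leq n-2-\lfloor\sqrt{n-2}\rfloor \qquad (n\geq 5).
\]
This gives the threshold $(m-2)^2+2$ for $m\geq4$, which equals $18$ for $m=6$ and $27$ for $m=7$. In the introduction of \cite{RS}, they raise the following question.

\begin{problem}\label{prob:RS} \textbf{(Reichstein--Scavia, 2026)}\\
Let $m\geq 4$ and $n>\binom m2$. Is $\RD(n)\leq n-m$?
\end{problem}

The inequality $n>\binom m2$ says that the complete intersection of type $(1,\dotsc,m-1)$ in $\PP^{n-1}$ which parametrizes the relevant Tschirnhaus transformations is Fano. We therefore call it the \emph{Fano range}. Our results are as follows.

\begin{theorem}\label{thm:main} \textbf{(Upper Bounds in the Fano Range)}
\begin{enumerate}
\item For all $n\geq 22$, $\RD(n)\leq n-7$.
\item More generally, $\RD(n)\leq n-m$ whenever $4\leq m\leq 7$ and $n>\binom m2$.
\item Let $m\geq 4$ be arbitrary and let $n>\binom m2$. If $K$ has transcendence degree at most $n-m+1$ over $\CC$, then every extension of $K$ of degree $n$ has resolvent degree at most $n-m$.
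\end{enumerate}
\end{theorem}

The first two statements make up Theorem \ref{thm:small}. In particular, $\RD(22)\leq 15$, $\RD(23)\leq 16$ and $\RD(24)\leq 17$. The third statement is a special case of Theorem \ref{thm:families}.

Theorem \ref{thm:main} falls short of a full solution of Problem \ref{prob:RS}. It improves the bound on $\RD(n)$ for finitely many $n$, and it does not improve the growth rate $\sqrt n$ obtained in \cite{RS}. Remark \ref{rem:open} identifies the missing step for $m\geq 8$.

\paragraph{Historical Remarks}
The proof joins two existing arguments. The first is the construction of a plane of Tschirnhaus transformations that remove three coefficients. It was proposed by G.~N.~Chebotarev \cite{Chebotarev} and made rigorous by Sutherland \cite[Theorem 3.7]{Sutherland}; Heberle \cite{Heberle} independently removed five coefficients in degree $21$. The second is Tsen's counting argument, which Reichstein and Scavia use in the last case of their proof to save one more variable. We also take from \cite{RS} the device of choosing an unsolved polynomial with as many vanishing leading coefficients as possible. Closed fields come from Arnol'd--Shimura \cite{AS} and Reichstein \cite{Reichstein}.

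What we add is that the two arguments can be run in succession. The plane, and the point on it that removes five coefficients, require only equations of degree at most $20$. In degree $22$ these equations are already solvable by functions of $15$ variables. The resulting normal form has $16$ parameters, so the counting argument applies to it.

\paragraph{Outline of the Paper}
Section \ref{sec:closed} translates bounds on resolvent degree into statements about the smallest extensions of certain fields. Section \ref{sec:bounds} measures how many coefficients can be removed in such an extension and proves Theorem \ref{thm:main}. Section \ref{sec:comparison} sets the new thresholds beside the earlier ones.

\paragraph{Conventions}
\begin{enumerate}
\item All fields and subfields contain $\CC$, and transcendence degrees are taken over $\CC$ unless stated otherwise. Fields need not be finitely generated.
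\item Algebraic extensions of a field $K$, and of its subfields, are taken inside a fixed algebraic closure $\overline K$.
\item A form of degree $e\geq 1$ is a homogeneous polynomial of degree $e$, possibly zero. A zero of a system of forms is non-trivial if it is not the origin.
\end{enumerate}

\section{Minimal Extensions of Closed Fields}\label{sec:closed}

\subsection{Resolvent Degree}

We use the field-theoretic definition of resolvent degree; see \cite{FW} for its geometric counterpart.

\begin{definition}\label{def:RD} \textbf{(Resolvent Degree)}\\
A finite extension $L/K$ satisfies $\RD(L/K)\leq d$ if $L$ embeds over $K$ into the top of a tower
\[
K=E_0\subseteq E_1\subseteq\cdots\subseteq E_\ell
\]
in which $E_{i+1}\cong E_i\otimes_{F_i}\widetilde F_i$ for some subfield $F_i\subseteq E_i$ with $\trdeg F_i\leq d$ and some finite extension $\widetilde F_i/F_i$. The least such $d$ is the \textbf{resolvent degree} of $L/K$. We write $\RD(n)$ for the case where $K=\CC(a_1,\dotsc,a_n)$, with the $a_i$ independent variables, and $L$ is generated by a root of $z^n+a_1z^{n-1}+\cdots+a_n$.
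\end{definition}

\begin{definition}\label{def:closed} \textbf{(Closed Fields)}\\
Let $d\geq 1$. A field $K$ is \textbf{$d$-closed} if $\overline F\subseteq K$ for every subfield $F\subseteq K$ with $\trdeg F\leq d$.
\end{definition}

Since $d\geq 1$, a $d$-closed field contains all radicals of its elements. The next lemma recalls the level $d$ closure of \cite{Reichstein}.

\begin{lemma}\label{lem:closure} \textbf{(The Closure of a Field)}\\
For every field $K$ and every $d\geq 1$, there is a $d$-closed algebraic extension $K^{(d)}/K$ such that $\RD(K(\alpha)/K)\leq d$ for all $\alpha\in K^{(d)}$.
\end{lemma}

\begin{proof}
Consider finite towers $K=E_0\subseteq\cdots\subseteq E_\ell$ with $E_{i+1}=E_i(\alpha_i)$, where $\alpha_i$ is algebraic over a field generated over $\CC$ by at most $d$ elements of $E_i$. Let $K^{(d)}$ be the union of their top fields. Adjoining the generators of one tower after those of another gives a tower of the same kind, so $K^{(d)}$ is a field.

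Suppose that $F\subseteq K^{(d)}$ has transcendence degree at most $d$. A transcendence basis of $F$ lies in the top field of some tower, and any element of $\overline F$ can be adjoined as a further step. Hence $K^{(d)}$ is $d$-closed.

Finally, let $F_i\subseteq E_i$ be generated by the coefficients of the minimal polynomial of $\alpha_i$ over $E_i$. These coefficients are symmetric functions of conjugates of $\alpha_i$, so $\trdeg F_i\leq d$. Moreover, $E_{i+1}\cong E_i\otimes_{F_i}F_i(\alpha_i)$. Thus each of our towers satisfies Definition \ref{def:RD}.
\end{proof}

\subsection{Minimal Extensions}

\begin{definition}\label{def:minimal} \textbf{(Minimal Extensions)}\\
A finite extension $L/K$ is \textbf{minimal} if $L\neq K$ and no proper finite extension of $K$ has smaller degree.
\end{definition}

If $L/K$ is minimal of degree $n$, then every polynomial over $K$ of degree less than $n$ splits, and every element of $L\setminus K$ generates $L$. Conversely, if some polynomial of degree $n$ over a field does not split, then that field has a minimal extension of degree at most $n$. By Lemma \ref{lem:closure}, to prove $\RD(n)\leq d$ it therefore suffices to show that minimal extensions of $d$-closed fields have degree greater than $n$.

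\begin{lemma}\label{lem:bezout} \textbf{(Systems of Small Degree)}\\
Suppose that $K$ has a minimal extension of degree $n$. Let $f_1,\dotsc,f_s$ be forms over $K$ of degrees $e_1,\dotsc,e_s$ in more than $s$ variables. If $e_1\cdots e_s<n$, then they have a non-trivial common zero over $K$.
\end{lemma}

\begin{proof}
Regard the $f_i$ as forms on $Z_0=\PP^h_K$, where $h\geq s$. We construct $K$-irreducible closed subvarieties $Z_1\supseteq\cdots\supseteq Z_s$ such that $f_1,\dotsc,f_i$ vanish on $Z_i$ and
\[
\dim Z_i\geq h-i,\qquad \deg Z_i\leq e_1\cdots e_i.
\]
If $f_i$ vanishes on $Z_{i-1}$, take $Z_i=Z_{i-1}$. Otherwise, take a component of its zero locus in $Z_{i-1}$. This locus is non-empty because $\dim Z_{i-1}\geq 1$, and the degree bound is B\'ezout's theorem.

Cutting $Z_s$ by general hyperplanes over $K$ gives a closed point of degree at most $e_1\cdots e_s<n$. By minimality, its residue field is $K$.
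\end{proof}

\section{New Upper Bounds on $\RD(n)$}\label{sec:bounds}

\subsection{Tschirnhaus Transformations}

Let $L=K(x)$ have degree $n$ over $K$, and write $\Tr$ for the trace of $L/K$. A Tschirnhaus transformation replaces $x$ with another generator
\[
y=w_0+w_1x+\cdots+w_{n-1}x^{n-1}.
\]
For each $j\geq1$, $\Tr(y^j)$ is a form of degree $j$ in $w_0,\dotsc,w_{n-1}$. Its coefficients lie in the field generated by the coefficients of the minimal polynomial of $x$.

\begin{definition}\label{def:depth} \textbf{(Tschirnhaus Complete Intersections and Depth)}\\
Let $\tau_{1,\dotsc,k}\subseteq\PP(L)\cong\PP^{n-1}_K$ be the variety defined by
\[
\Tr(y)=\Tr(y^2)=\cdots=\Tr(y^k)=0.
\]
The \textbf{depth} of a minimal extension $L/K$ is the largest $k$ for which $\tau_{1,\dotsc,k}$ has a $K$-point.
\end{definition}

By Newton's identities, for $k\leq n$ these equations say that the characteristic polynomial $z^n+c_1z^{n-1}+\cdots+c_n$ of $y$ has $c_1=\cdots=c_k=0$. As $c_n\neq0$ for $y\neq0$, the depth is less than $n$. It is at least $1$, because the trace has a non-zero kernel.

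\begin{lemma}\label{lem:normal} \textbf{(Normal Form)}\\
Let $K$ be $d$-closed and let $L/K$ be a minimal extension of degree $n$ and depth $k$. Then $L$ has a generator whose minimal polynomial is defined over a subfield of $K$ of transcendence degree at most $n-k-1$. Consequently,
\begin{equation}\label{eq:lower}
n\geq d+k+2.
\end{equation}
\end{lemma}

\begin{proof}
Let $y\neq0$ represent a $K$-point of $\tau_{1,\dotsc,k}$. Since $\Tr(y)=0$, we have $y\notin K$, so $y$ generates $L$. By the maximality of $k$, the coefficient $c_{k+1}$ of its minimal polynomial is non-zero. Dividing $y$ by a $(k+1)$st root of $c_{k+1}$, which lies in $K$, brings this polynomial to the form
\[
z^n+z^{n-k-1}+c_{k+2}z^{n-k-2}+\cdots+c_n.
\]
It is defined over $F=\CC(c_{k+2},\dotsc,c_n)$, and $\trdeg F\leq n-k-1$. If $n-k-1\leq d$, then $y\in\overline F\subseteq K$, which is false. This proves (\ref{eq:lower}).
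\end{proof}

\subsection{New Bounds from the Tsen--Lang Theorem}

Inequality (\ref{eq:lower}) bounds $n$ from below in terms of the depth. We obtain a bound from above from the following classical theorem, whose short proof we recall.

\begin{theorem}\label{thm:TL} \textbf{(Tsen \cite{Tsen}, Lang \cite{Lang})}\\
Let $E$ be a finitely generated field of transcendence degree at most $r$ over an algebraically closed field $\Omega$. Forms over $E$ of degrees $e_1,\dotsc,e_s$ in $n>e_1^r+\cdots+e_s^r$ variables have a non-trivial common zero over $E$.
\end{theorem}

\begin{proof}
Choose a transcendence basis $t_1,\dotsc,t_q$ of $E/\Omega$, so that $q\leq r$, and a basis $\omega_1,\dotsc,\omega_h$ of $E$ over $\Omega(t_1,\dotsc,t_q)$. For each variable, substitute a sum $\sum_i P_i(t)\omega_i$, where the $P_i$ are polynomials of degree at most $D$ with unknown coefficients in $\Omega$. There are $nh\binom{D+q}{q}$ unknowns.

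Expand the forms in the basis $\omega_i$, clear denominators, and set the coefficient of each monomial in $t$ equal to zero. This gives at most $h\sum_j\binom{e_jD+c+q}{q}$ homogeneous equations over $\Omega$, where $c$ does not depend on $D$. As $D\to\infty$, the ratio of this number to the number of unknowns tends to $(e_1^q+\cdots+e_s^q)/n<1$. For large $D$ the equations therefore have a non-trivial solution over $\Omega$.
\end{proof}

\begin{prop}\label{prop:upper} \textbf{(Upper Bound on the Degree of a Minimal Extension)}\\
Let $K$ be $d$-closed and let $L=K(x)$ be a minimal extension of degree $n$ and depth $k$. Suppose that the coefficients of the minimal polynomial of $x$ generate a field of transcendence degree at most $d+r$, where $r\geq1$. Then
\begin{equation}\label{eq:upper}
n\leq 1^r+2^r+\cdots+(k+1)^r.
\end{equation}
\end{prop}

\begin{proof}
Let $K_0\subseteq K$ be the field generated by these coefficients. Choose a subfield $F\subseteq K_0$ with $\trdeg F\leq d$ over which $K_0$ has transcendence degree at most $r$. Since $K$ is $d$-closed, it contains the compositum $E=\overline F K_0$.

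The forms $\Tr(y),\dotsc,\Tr(y^{k+1})$ in the $n$ variables $w_0,\dotsc,w_{n-1}$ are defined over $E$. If (\ref{eq:upper}) failed, Theorem \ref{thm:TL} with $\Omega=\overline F$ would give them a non-trivial common zero over $E\subseteq K$. This would be a $K$-point of $\tau_{1,\dotsc,k+1}$, contrary to the definition of $k$.
\end{proof}

Playing (\ref{eq:lower}) against (\ref{eq:upper}) gives a bound for algebraic functions in a limited number of variables.

\begin{theorem}\label{thm:families} \textbf{(Algebraic Functions of $N$ Variables)}\\
Let $m\geq2$, $r\geq1$ and $n>1^r+\cdots+(m-1)^r$. If $\trdeg K\leq N$, then every extension $K'/K$ of degree $n$ satisfies
\[
\RD(K'/K)\leq\max\{n-m,\ N-r,\ 1\}.
\]
\end{theorem}

\begin{proof}
Let $d$ be the right-hand side. By Lemma \ref{lem:closure} and the primitive element theorem, it suffices to show that every polynomial of degree $n$ splits over $K^{(d)}$. Otherwise, $K^{(d)}$ has a minimal extension of degree $n-s$ for some $s\geq0$. Let $k$ be its depth. From (\ref{eq:lower}) and $d\geq n-m$, we get
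\[
k+1\leq n-s-d-1\leq m-1-s.
\]
The field $K^{(d)}$ has transcendence degree at most $N\leq d+r$, so Proposition \ref{prop:upper} applies. It yields
\[
n-s\ \leq\ \sum_{j=1}^{m-1-s}j^r\ \leq\ \sum_{j=1}^{m-1}j^r-s\ <\ n-s,
\]
a contradiction.
\end{proof}

Taking $r=1$ and $N=n-m+1$ proves the third statement of Theorem \ref{thm:main}. For the general polynomial, we must first reduce to this number of variables. That is the purpose of the hypothesis in the next criterion.

\begin{corollary}\label{cor:criterion} \textbf{(The Depth Criterion)}\\
Fix $m\geq4$. Suppose that, for every $d\geq\binom{m-1}{2}$, every minimal extension of a $d$-closed field has depth at least $m-2$. Then $\RD(n)\leq n-m$ for all $n>\binom m2$.
\end{corollary}

\begin{proof}
Put $d=n-m$, so that $d\geq\binom m2+1-m=\binom{m-1}2$. Suppose that a $d$-closed field has a minimal extension of degree $n'\leq n$, and let $k$ be its depth. By (\ref{eq:lower}) and the hypothesis,
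\[
n\geq n'\geq d+k+2\geq d+m=n.
\]
Hence $n'=n$ and $k=m-2$. The normal form of Lemma \ref{lem:normal} is then defined over a field of transcendence degree at most $n-k-1=d+1$. Proposition \ref{prop:upper} with $r=1$ gives
\[
n\leq 1+2+\cdots+(m-1)=\binom m2,
\]
a contradiction. So every polynomial of degree $n$ splits over every $d$-closed field, and $\RD(n)\leq d$ by Lemma \ref{lem:closure}.
\end{proof}

\subsection{New Bounds from Iterated Polar Cones}

We verify the depth criterion by finding a line and a plane on $\tau_{1,2,3}$. The construction is the one in the proof of \cite[Theorem 3.7]{Sutherland}, and equations (\ref{eq:cone1}) and (\ref{eq:cone2}) below define the first and second polar cones used there. For a minimal extension, every step can be carried out over $K$ itself.

\begin{prop}\label{prop:depth} \textbf{(Lower Bounds on Depth)}\\
Let $L/K$ be a minimal extension of degree $n$ and depth $k$.
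\begin{enumerate}
\item If $n\geq3$, then $k\geq2$.
\item If $n\geq7$, then $k\geq3$.
\item If $n\geq13$, then $k\geq4$.
\item If $n\geq21$, then $k\geq5$.
\end{enumerate}
\end{prop}

\begin{proof}
The products of the degrees of the forms defining $\tau_{1,2}$ and $\tau_{1,2,3}$ are $2$ and $6$. The first two claims thus follow from Lemma \ref{lem:bezout}.

\paragraph{Case: $n\geq13$.}
Let $y_0\in L$ represent a $K$-point of $\tau_{1,2,3}$, and let $W_1\subseteq L$ be a $K$-linear complement of $Ky_0$. For $v\in W_1$, consider the equations
\begin{equation}\label{eq:cone1}
\Tr(y_0^av^b)=0\qquad (a\geq0,\ b\geq1,\ a+b\leq3).
\end{equation}
Three are linear in $v$, two are quadratic and one is cubic. The product of their degrees is $12<n$, and $\dim W_1=n-1>6$. By Lemma \ref{lem:bezout}, they have a solution $y_1\neq0$.

Every monomial of degree $1$, $2$ or $3$ in $y_0,y_1$ now has trace zero. Hence $y_0$ and $y_1$ span a line in $\tau_{1,2,3}$. The form $\Tr(y^4)$ restricts to a binary quartic on this line, and it has a non-trivial zero over $K$ because $4<n$. Therefore $k\geq4$.

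\paragraph{Case: $n\geq21$.}
Keep $y_0$ and $y_1$, and let $W_2\subseteq L$ be a complement of $Ky_0+Ky_1$. For $v\in W_2$, consider the equations
\begin{equation}\label{eq:cone2}
\Tr(y_0^ay_1^bv^c)=0\qquad (a,b\geq0,\ c\geq1,\ a+b+c\leq3).
\end{equation}
Six are linear in $v$, three are quadratic and one is cubic. The linear equations define a subspace of dimension at least $n-8\geq8$. Let $U$ be an $8$-dimensional subspace of it.

Diagonalize one of the three quadratic forms on $U$, and write it as an orthogonal sum of four binary forms. Each binary form has a non-trivial zero, since quadratic polynomials split over $K$. These four zeros span a $4$-dimensional subspace $U'\subseteq U$ on which the chosen quadratic form vanishes identically.

On $U'$, there remain two quadratic equations and one cubic equation in four variables. The product of their degrees is $12<n$, so Lemma \ref{lem:bezout} gives a solution $y_2\neq0$ of (\ref{eq:cone2}).

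The elements $y_0,y_1,y_2$ are linearly independent, and every monomial of degree $1$, $2$ or $3$ in them has trace zero. They therefore span a plane in $\tau_{1,2,3}$. On this plane, $\Tr(y^4)$ and $\Tr(y^5)$ are two forms in three variables, and the product of their degrees is $20<n$. A last application of Lemma \ref{lem:bezout} gives a $K$-point of $\tau_{1,\dotsc,5}$.
\end{proof}

\begin{theorem}\label{thm:small} \textbf{(The Fano Range for $m\leq7$)}\\
If $4\leq m\leq7$ and $n>\binom m2$, then $\RD(n)\leq n-m$. In particular, $\RD(n)\leq n-7$ for all $n\geq22$.
\end{theorem}

\begin{proof}
We check the hypothesis of Corollary \ref{cor:criterion}. Let $d\geq\binom{m-1}2$, and consider a minimal extension of a $d$-closed field, of degree $n'$ and depth $k$. Since $k\geq1$, inequality (\ref{eq:lower}) gives $n'\geq d+3$.

For $m=4,5,6$, this yields $n'\geq6,9,13$ respectively. Proposition \ref{prop:depth} then gives $k\geq2,3,4$ respectively, as required.

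For $m=7$, we have $d\geq15$ and $n'\geq18$, so $k\geq4$ by Proposition \ref{prop:depth}. Applying (\ref{eq:lower}) again, we find $n'\geq d+6\geq21$. The last part of Proposition \ref{prop:depth} now gives $k\geq5$.
\end{proof}

\section{Comparison with Prior Bounds}\label{sec:comparison}

Table 1 lists degrees from which $\RD(n)\leq n-m$ is known to hold. Table 2 lists the degrees in which Theorem \ref{thm:small} improves on \cite{RS}.

\begin{center}
Table 1: Thresholds for $\RD(n)\leq n-m$\\[4pt]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$m$ & $G(m)$, \cite{Sutherland} & \cite{GG} & \cite{RS} & Theorem \ref{thm:small} & $\binom m2+1$\\
\hline
6 & 21 & -- & 18 & 16 & 16\\
7 & 109 & 74 & 27 & 22 & 22\\
8 & 325 & 211 & 38 & -- & 29\\
\hline
\end{tabular}

\vspace{12pt}

Table 2: Upper Bounds on $\RD(n)$\\[4pt]
\begin{tabular}{|c|cc|ccccc|}
\hline
$n$ & 16 & 17 & 22 & 23 & 24 & 25 & 26\\
\hline
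\cite[Theorem 1.2]{RS} & 11 & 12 & 16 & 17 & 18 & 19 & 20\\
Theorem \ref{thm:small} & 10 & 11 & 15 & 16 & 17 & 18 & 19\\
\hline
\end{tabular}
\end{center}

\begin{remark}\label{rem:open} \textbf{(The Remaining Cases)}\\
By Corollary \ref{cor:criterion}, Problem \ref{prob:RS} would be solved in full if minimal extensions of $d$-closed fields had depth at least $k$ whenever $d\geq(k^2+k)/2$. The proof of Theorem \ref{thm:small} establishes this for $k\leq5$, whereas the argument of \cite{RS} reaches depth $k$ when $d\geq k^2-k$.

We have not been able to close this gap for $k\geq6$. The first open case asks for a $K$-point of $\tau_{1,\dotsc,6}$ when $K$ is $21$-closed and $L/K$ is minimal of degree $29$. Such a point would give $\RD(29)\leq21$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} V.~I.~Arnol'd and G.~Shimura, \emph{Superpositions of algebraic functions}, Proc. Sympos. Pure Math. 28, Amer. Math. Soc., 1976, 45--46.

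\bibitem{Brauer} R.~Brauer, \emph{On the resolvent problem}, Ann. Mat. Pura Appl. (4) 102 (1975), 45--55.

\bibitem{Chebotarev} G.~N.~Chebotarev, \emph{On the problem of resolvents} (Russian), Kazan. Gos. Univ. U\v{c}. Zap. 114 (1954), 189--193.

\bibitem{FW} B.~Farb and J.~Wolfson, \emph{Resolvent degree, Hilbert's 13th problem and geometry}, Enseign. Math. 65 (2019), 303--376.

\bibitem{GG} C.~G\'omez-Gonz\'ales, \emph{Special points on intersections of hypersurfaces}, arXiv:2510.10272.

\bibitem{Heberle} C.~Heberle, \emph{Removal of 5 terms from a degree 21 polynomial}, arXiv:2112.08586.

\bibitem{HS} C.~Heberle and A.~J.~Sutherland, \emph{Upper bounds on resolvent degree via Sylvester's obliteration algorithm}, New York J. Math. 29 (2023), 107--146.

\bibitem{Lang} S.~Lang, \emph{On quasi algebraic closure}, Ann. of Math. (2) 55 (1952), 373--390.

\bibitem{Reichstein} Z.~Reichstein, \emph{Hilbert's 13th problem for algebraic groups}, Enseign. Math. 71 (2025), 139--192.

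\bibitem{RS} Z.~Reichstein and F.~Scavia, \emph{The resolvent degree of the general polynomial of degree $n$ is at most $n-\sqrt n$}, arXiv:2612.01424.

\bibitem{Sutherland} A.~J.~Sutherland, \emph{Upper bounds on resolvent degree and its growth rate}, arXiv:2107.08139.

\bibitem{Tsen} C.~Tsen, \emph{Zur Stufentheorie der quasi-algebraisch-Abgeschlossenheit kommutativer K\"orper}, J. Chinese Math. Soc. 1 (1936), 81--92.

\bibitem{Wolfson} J.~Wolfson, \emph{Tschirnhaus transformations after Hilbert}, Enseign. Math. 66 (2020), 489--540.

\end{thebibliography}

\end{document}
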